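\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arb}{\mathcal{A}}
\newcommand{\vopt}{v_{opt}}
\newcommand{\Def}[1]{\textbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmax}{argmax}

\begin{document}

\title{Convexity and the Universality of Normalized-Weight Pivot Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black, De Loera, L\"utjeharms, and Sanyal proved that, after a perturbation of
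the polytope, every memory-less pivot rule is a normalized-weight rule. Their
normalizations are discontinuous, whereas those of the classical rules are
convex. We give a sharp form of their theorem. For every $\eps>0$, universality
holds for smooth homogeneous normalizations within a factor $1+\eps$ of a
Euclidean norm.

For convex normalizations it fails by an exponential margin. We construct an
open set of $d$-dimensional linear programs with $O(d^3)$ constraints on which
\emph{every} convex normalization with \emph{every} generic weight needs
$2^{\Omega(d)}$ pivots from some vertex. In particular, one linear program is
exponential for the steepest-edge rules of all norms simultaneously. In fixed
odd dimension our bound has the order of the Upper Bound Theorem.

Finally, we find a norm for which all $d!$ arborescences of the $d$-simplex are
vertices of the pivot rule polytope. This answers a question of the same
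authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P=\{x\in\R^d: Ax\le b\}$ be a polytope and let $(P,c)$ denote the linear
program (LP)
\[
    \begin{array}{ll}
        \max & c^tx\\
        \text{s.t.} & x\in P\,.
    \end{array}
\]
We assume that $c$ is \Def{generic}, that is, not constant on any edge. The
simplex method walks along $c$-improving edges to the optimal vertex $\vopt$,
and a pivot rule decides which edge to take. Most classical rules are known to
be exponential, each on examples designed for it;
see~\cite{KM,Jeroslow,GoldfarbSit,Goldfarb,AZ}. This paper concerns a framework
of Black, De Loera, L\"utjeharms, and Sanyal~\cite{BDLS} in which many rules
can be studied at once.

\begin{defn}
    A \Def{$c$-arborescence} is a map $\arb$ that assigns to every vertex
    $v\neq\vopt$ an adjacent vertex $\arb(v)$ with $c^t\arb(v)>c^tv$. Its
    \Def{depth} is the largest number of steps that it needs to lead from a
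    vertex to $\vopt$. A pivot rule is \Def{memory-less} if on every LP it
    follows a $c$-arborescence.
\end{defn}

A \Def{normalized-weight rule}, or \Def{NW-rule}, selects for each LP a
\Def{normalization} $\eta:\R^d\to\R$ and a \Def{weight} $w\in\R^d$, and then
pivots from $v$ to
\begin{equation}\label{eqn:NW}
    \arb^\eta_{P,c}(w)(v) \ := \ \argmax\left\{
    \frac{w^t(u-v)}{\eta(u-v)} : u \text{ adjacent to } v,\ c^tu>c^tv
    \right\}.
\end{equation}
The weight is \Def{generic} if the maximizer is unique at every $v\ne\vopt$. The
resulting arborescences are called \Def{coherent}. For fixed $\eta$ they
correspond to the vertices of the \Def{pivot rule polytope}
$\Pi^\eta_{P,c}$~\cite[Theorem~1.4]{BDLS}.

The importance of this class rests on the \emph{universality
theorem}~\cite[Theorem~1.2]{BDLS}: a simple polytope can be perturbed so that
every memory-less rule agrees on it with an NW-rule, for all objective
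functions. Hence a pivot rule with polynomially many steps exists only if there
is an NW-rule with polynomially many steps~\cite[Corollary~1.3]{BDLS}.

The normalization in that proof equals $1$ on the desired edges and is huge
everywhere else. The normalizations of actual rules look very different. Call
$\eta$ \Def{convex} if it is positive and convex on the half-space
$H_c:=\{x:c^tx>0\}$. The greatest-improvement, steepest-edge, and max-slope
rules all have convex normalizations (Example~\ref{ex:convex}). This leaves two
questions.
\begin{enumerate}[(A)]
    \item How regular can the normalization in the universality theorem be?
    \item If the normalization and the weight may be tailored to the LP, can a
        convex normalization always match the best pivot rule up to a
        polynomial?
\end{enumerate}

For $\eps>0$, we call $\eta$ \Def{$\eps$-Euclidean} if it is smooth away from
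the origin, satisfies $\eta(\lambda x)=|\lambda|\,\eta(x)$ for all
$\lambda\in\R$, and
\[
    \|x\| \ \le \ \eta(x) \ \le \ (1+\eps)\|x\| \qquad\text{for all } x\in\R^d,
\]
where $\|\cdot\|$ is the norm of some inner product. Such a function satisfies
the triangle inequality up to the factor $1+\eps$, and it has all the other
properties of a norm. Our answer to (A) contains the universality theorem.

\begin{theorem}\label{thm:universal}
    Every simple polytope has arbitrarily small perturbations $P'$, of the same
    combinatorial type, with the following property. For every generic $c$,
    every $c$-arborescence $\arb$ of $P'$, and every $\eps>0$, there is an
    $\eps$-Euclidean normalization $\eta$ with $\arb=\arb^\eta_{P',c}(c)$.
\end{theorem}

The proof is short and is given in Section~\ref{sec:universal}. Our main result
shows that this theorem is best possible. The $\eps$ cannot be removed, even if
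we allow all convex normalizations and all weights, and even if we ask only for
an arborescence of comparable depth.

\begin{theorem}\label{thm:main}
    For all integers $d\ge3$ and $r\ge2$ there are a simple $d$-polytope $P$ with
    at most $4rd^3$ facets, a generic objective function $c$, and a set $S$ of
    $2d(d+1)$ vertices such that the following holds. For every convex
    normalization $\eta$ and every generic weight $w$, the arborescence
    $\arb^\eta_{P,c}(w)$ needs at least
    \[
        r^{\lfloor (d-1)/2\rfloor}
    \]
    steps from some vertex of $S$. The same is true after every sufficiently
    small perturbation of $c$ and of the inequalities defining $P$.
\end{theorem}

Thus, for convex $\eta$, all vertices of $\Pi^\eta_{P,c}$ are arborescences of
exponential depth. For fixed odd $d$ and at most $m$ facets the bound is
$\Omega(m^{\lfloor d/2\rfloor})$. This is optimal up to a constant, because the
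Upper Bound Theorem allows only $O(m^{\lfloor d/2\rfloor})$ vertices. For $r=2$
we obtain a negative answer to (B) that does not depend on the polynomial Hirsch
conjecture.

\begin{cor}\label{cor:gap}
    For every $d\ge3$ there is a nonempty open set of LPs of dimension $d$ with
    at most $8d^3$ constraints on which
    \begin{enumerate}[\rm i)]
        \item for every $\eps>0$, some $\eps$-Euclidean normalization has a
            coherent arborescence of depth $2^{O(\log^2d)}$, while
        \item all coherent arborescences of all convex normalizations have depth
            at least $2^{\lfloor(d-1)/2\rfloor}$.
    \end{enumerate}
\end{cor}

The closest earlier results are due to Black~\cite{Black} and to Black and
Xue~\cite{BlackXue}. Black constructs, for each given norm, a combinatorial cube
on which the steepest-edge rule of that norm is exponential. He also constructs
one cube for all norms with $\eta(e_1)=\dots=\eta(e_d)=1$, and he points out
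that his construction does not give an example for all norms at
once~\cite[Theorems~1.3 and~1.4]{Black}. So his bounds do not exclude a rule
that adapts its norm to the instance. Theorem~\ref{thm:main} excludes such
rules, and it also covers arbitrary weights and normalizations that are not
homogeneous. Black and Xue, going beyond the shadow bounds in~\cite{Black},
construct LPs with $O(d^2)$ facets on which all coherent monotone paths are
exponentially long. This treats all weights for the single normalization
$\eta(x)=c^tx$. In that special case their result is stronger than ours, since
their path always starts at the minimizer of $c$, whereas our starting vertex in
$S$ depends on the rule. Lower bounds for other families, namely combinations of
classical rules and rules based on rankings, are given
in~\cite{DisserMosis,DLMM}.

Our proof extracts very little information from the normalization. On a suitable
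cone, the quotient in~\eqref{eqn:NW} or its negative attains its maximum over a
fixed simplex at a vertex. Knowing this vertex is enough to predict how the rule
compares certain pairs of vectors (Section~\ref{sec:aligned}). There are only
$2d(d+1)$ possible outcomes. For each of them we build a polytope on which the
predicted comparisons force a long path. We then make all these polytopes facets
of one polytope, so that a monotone path can leave such a facet only at its top
(Sections~\ref{sec:constructions} and~\ref{sec:main}). The building blocks are
deformed products in the sense of Amenta and Ziegler~\cite{AZ}. The strategy of
distorting an instance with a long shadow path is taken from~\cite{Black}, and
that of intersecting truncated cones over several such instances is taken
from~\cite{BlackXue}.

On simplices, norms are as flexible as one could hope. It is asked
in~\cite[Question~5.3]{BDLS} whether one normalization can make all $d!$
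arborescences of a $d$-simplex coherent. For comparison, the number of max-slope
arborescences is a Catalan number~\cite{BLS}. We answer the question in
Section~\ref{sec:simplex}.

\begin{theorem}\label{thm:simplex}
    Let $\Delta\subset\R^d$ be a $d$-simplex and let $c$ be generic. There is a
    norm $\eta$ for which every $c$-arborescence of $\Delta$ is coherent. Hence
    $\Pi^\eta_{\Delta,c}$ has $d!$ vertices.
\end{theorem}

\section{Almost Euclidean normalizations: Proof of
Theorem~\ref{thm:universal}}\label{sec:universal}

The \Def{edge vectors} at a vertex $v$ are the differences $u-v$ for the
neighbors $u$ of $v$. Those in $H_c$ are \Def{improving}. The
rule~\eqref{eqn:NW} selects the improving edge vector with the largest
\Def{score}
\[
    g(x) \ := \ \frac{w^tx}{\eta(x)}\,.
\]

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
    Let $Ax\le b$ be an irredundant description of the given simple
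    $d$-polytope. Perturb $A$ slightly so that any $d$ of its rows are linearly
    independent, and let $P'$ be the resulting polytope. By simplicity, the
    combinatorial type does not change. Distinct edges of $P'$ are cut out by
    distinct sets of $d-1$ rows, so a common direction of two edges would be
    orthogonal to at least $d$ rows. Hence no two edges of $P'$ are parallel.

    Given $c$ and $\eps$, put
    \begin{equation}\label{eqn:ellipsoid}
        \|x\|^2 \ := \ (c^tx)^2+\delta\, x^tx\,,
    \end{equation}
    where $\delta>0$ is so small that $\|x\|<(1+\eps)|c^tx|$ for all edge
    vectors $x$. The edges determine distinct points of the projective space of
    lines in $\R^d$. So there is a smooth function $\chi$ on that space, with
    values in $[1,1+\eps]$, that equals $1$ at the edges used by $\arb$ and
    $1+\eps$ at all other edges. Then $\eta(x):=\chi(\R x)\|x\|$, with
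    $\eta(0):=0$, is $\eps$-Euclidean. For $w=c$, an improving edge vector has
    score greater than $1/(1+\eps)$ if $\arb$ uses it, and less than
    $1/(1+\eps)$ otherwise.
\end{proof}

\begin{remark}
    One can also keep convex sublevel sets and give up homogeneity. Suppose that
    the numbers $|c^tx|$ are distinct for distinct edges. Choose a smooth,
    compactly supported $\chi:\R\to[0,1]$ that equals $0$ near the numbers of
    the edges used by $\arb$ and $1$ near those of the other edges. For small
    $\eps$, the function $h(t)=t(1+\eps\chi(t))$ is increasing. For small
    $\delta$ in~\eqref{eqn:ellipsoid}, the normalization $\eta(x)=h(\|x\|)$
    yields $\arb$ by the same comparison of scores. Its sublevel sets are
    ellipsoids. So convexity cannot be relaxed to quasiconvexity in
    Theorem~\ref{thm:main}.
\end{remark}

\section{Convex normalizations and aligned pairs}\label{sec:aligned}

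\begin{example}[Convex normalizations]\label{ex:convex}
    The three families of rules singled out in~\cite{BDLS} have convex
    normalizations:
    \begin{itemize}
        \item \Def{greatest improvement}, with $\eta\equiv1$ and $w=c$;
        \item \Def{steepest edge}, with $\eta$ a $p$-norm and $w=c$;
        \item \Def{max-slope}, with $\eta(x)=c^tx$ and $w$ arbitrary.
    \end{itemize}
    All other norms are convex normalizations as well, and so are their powers
    $\|x\|^\alpha$ for $\alpha\ge1$. The class is closed under sums and maxima.
\end{example}

A function $f$ on a convex set $C$ is \Def{unimodal} if for all $p,q\in C$ and
all $x$ in the open segment between $p$ and $q$
\begin{equation}\label{eqn:unimodal}
    f(p)\le f(x) \quad\Longrightarrow\quad f(x)\le f(q)\,.
\end{equation}
In particular $f(x)\le\max(f(p),f(q))$. So the maximum of a unimodal function
over a simplex in $C$ is attained at a vertex. The next lemma is a standard fact
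from fractional programming.

\begin{lemma}\label{lem:unimodal}
    Let $\eta$ be a convex normalization and let $C\subseteq H_c$ be a convex
    set on which $w^tx$ does not change sign. Then $\rho g$ is unimodal on $C$
    for some $\rho\in\{-1,+1\}$.
\end{lemma}
\begin{proof}
    Choose $\rho$ such that $f:=\rho g\le0$ on $C$, and let $p,x,q$ be as
    in~\eqref{eqn:unimodal}. The function $h(z):=\rho\,w^tz-f(x)\eta(z)$ is
    convex on $C$ and has the sign of $f(z)-f(x)$. Since $h(x)=0$, the
    inequality $h(p)\le0$ implies $h(q)\ge0$.
\end{proof}

\begin{defn}
    Let $C\subseteq\R^d$ be open and convex, let $Y\subset C$ be a $d$-simplex,
    and let $y$ be a vertex of $Y$. An ordered pair $(x,x')$ of points of $C$ is
    \Def{$y$-aligned} if there are $\lambda,\lambda'>0$ such that
    \[
        y+\lambda(y-x) \qquad\text{and}\qquad x+\lambda'(x-x')
    \]
    both lie in the interior of $Y$.
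\end{defn}

In words, the ray from $x$ through $y$ and the ray from $x'$ through $x$ both
continue into the interior of $Y$. This is an open condition on $(x,x')$.

\begin{lemma}\label{lem:aligned}
    Let $f$ be unimodal on $C$ and suppose that its maximum over $Y$ is attained
    at the vertex $y$. Then $f(x)\le f(x')$ for every $y$-aligned pair $(x,x')$.
\end{lemma}
\begin{proof}
    Put $p:=y+\lambda(y-x)$ and $p':=x+\lambda'(x-x')$. The point $y$ lies
    between $p$ and $x$, and $f(p)\le f(y)$. Hence $f(y)\le f(x)$. The point $x$
    lies between $p'$ and $x'$, and $f(p')\le f(y)\le f(x)$. Hence $f(x)\le
    f(x')$.
\end{proof}

\section{Two constructions: Deformed products and traps}
\label{sec:constructions}

\subsection{Deformed products}

A normalization that is not homogeneous reacts both to the direction and to the
length of an edge. We therefore need long paths that are forced by the two
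criteria jointly.

Let $Q\subset\R^n$ be a simple $n$-polytope and let $\phi,\psi$ be linear
functions, with $\phi$ not constant on any edge. An edge vector $x$ is
\Def{rising} if $\phi(x)>0$. In that case $\phi(x)$ is its \Def{gain} and
$\sigma(x):=\psi(x)/\phi(x)$ is its \Def{slope}. Fix a sign $s\in\{-1,+1\}$. For
rising edge vectors $x,x'$ at the same vertex, we say that $x$ \Def{beats} $x'$
if
\[
    \sigma(x)>\sigma(x') \qquad\text{and}\qquad s\,(\phi(x)-\phi(x'))>0\,.
\]
A path from the minimizer to the maximizer of $\phi$ is \Def{$s$-admissible} if
each of its steps is rising and is not beaten.

\begin{prop}\label{prop:product}
    For all $n\ge1$, $r\ge2$, and $s\in\{-1,+1\}$ there is a triple
    $(Q,\phi,\psi)$ as above such that $Q$ has at most $2rn-1$ facets and every
    $s$-admissible path has at least $r^{\lfloor n/2\rfloor}$ edges.
\end{prop}

For $s=-1$ this is a variant of the long shadow paths of
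Goldfarb~\cite{Goldfarb}. For $s=+1$ it combines them with Jeroslow's
examples~\cite{Jeroslow} for the greatest-improvement rule; see~\cite{AZ} for
both.

We first describe a family of polygons. Fix $\ell>0$ and put $N:=4r-3$. For
$\beta\in[0,1]$, let $\beta_k:=\beta$ if $k$ is even and $\beta_k:=1-\beta$ if
$k$ is odd. Define points $p_i=p_i(\beta)\in\R^2$ by $p_0:=(\beta,0)$ and
\begin{align*}
    p_{2k+1} \ &:= \ p_{2k}+\ell\,(1,\,-4k-1) && (0\le k\le 2r-2),\\
    p_{2k+2} \ &:= \ p_{2k+1}+(3-2\beta_k)\,(1,\,-4k-2) && (0\le k\le 2r-3).
\end{align*}
The points $p_0,\dots,p_N$ form a strictly concave chain from left to right,
with slopes in $(-8r,0)$. They are affine functions of $\beta$, and induction on
$k$ gives their derivatives
\begin{equation}\label{eqn:derivative}
    \dot p_{2k} \ = \ \dot p_{2k+1} \ = \ (-1)^k\,(1,\,-4k)\,.
\end{equation}
In particular, the width $D>\ell$ of the chain does not depend on $\beta$.

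Let $\kappa>8r$ and $\kappa'>0$. Let $p_*$ be the point where the line through
$p_0$ of slope $-\kappa$ meets the line through $p_N$ of slope $\kappa'$. If
$\theta(\beta)\in(-8r,0)$ is the slope of the chord from $p_0$ to $p_N$, then
the first coordinate of $p_*-p_0$ is the affine function
\[
    \gamma(\beta) \ = \ D\,\frac{\kappa'-\theta(\beta)}{\kappa+\kappa'}
    \ \in \ (0,D)\,.
\]
It tends uniformly to $0$ as $\kappa\to\infty$ and to $D$ as $\kappa'\to\infty$,
and in both cases $\dot\gamma\to0$. We take $\kappa$ large if $s=+1$ and
$\kappa'$ large if $s=-1$. This achieves
\begin{equation}\label{eqn:lower}
    s\,(\ell-\gamma(\beta))>0 \ \text{ for all }\beta\in[0,1]
    \qquad\text{and}\qquad 1+\dot\gamma\neq0\,.
\end{equation}
The polygon $F(\beta):=\conv\{p_0,\dots,p_N,p_*\}$ has $4r-1$ edges, and their
outer normals do not depend on $\beta$.

\begin{example}[The heptagon]
    For $r=2$ and $\ell=2$, the upper chain of $F(\beta)$ is
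    \[
        (\beta,0),\ (2+\beta,-2),\ (5-\beta,4\beta-8),\ (7-\beta,4\beta-18),\
        (8+\beta,-8\beta-24),\ (10+\beta,-8\beta-42).
    \]
    As $\beta$ grows, the first two points move to the right, the next two to
    the left, and the last two to the right again.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
    For $n=1$ take a segment. For $n=2$ take $F(0)$ with $\ell=1$, and let
    $\phi,\psi$ be the two coordinates. By~\eqref{eqn:lower}, $p_1-p_0$ beats
    $p_*-p_0$. So the only $s$-admissible path is the upper chain, which has
    $N\ge r$ edges. It now suffices to show how to add two dimensions and $4r-1$
    facets while multiplying the lower bound by $r$.

    Let $(Q,\phi,\psi)$ be given. After translating and dilating $Q$, we may
    assume that $\phi(Q)=[0,1]$. Let $\mu>0$ be the smallest gain of a rising
    edge vector of $Q$. Use the polygons $F(\beta)$ with $\ell:=\mu/2$ if $s=+1$
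    and $\ell:=2$ if $s=-1$, and put
    \[
        Q' \ := \ \{(x,z)\in\R^n\times\R^2 : x\in Q,\ z\in F(\phi(x))\}\,.
    \]
    The polygon $F(\beta)$ is defined by $4r-1$ inequalities with fixed normals
    and with right-hand sides that are affine in $\beta$. So $Q'$ is defined by
    the inequalities of $Q$ and $4r-1$ more. The same sets of inequalities are
    tight at points of $Q'$ as at points of $Q\times F(0)$, so these two
    polytopes are combinatorially isomorphic.

    For $i\in\{0,\dots,N,*\}$, \Def{layer} $i$ is the face of $Q'$ with vertices
    $(v,p_i(\phi(v)))$, where $v$ runs over the vertices of $Q$. Every edge
    vector $x$ of $Q$ gives a \Def{layer edge} $(x,\phi(x)\dot p_i)$ in it. The
    remaining edges are the \Def{fiber edges} $(0,p_j-p_i)$, one for each edge
    of the polygon over a vertex of $Q$. Define
    \[
        \phi'(x,z) \ := \ z_1 \qquad\text{and}\qquad
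        \psi'(x,z) \ := \ z_2+\delta\,\psi(x)\,,
    \]
    where $\delta>0$ satisfies $\delta|\sigma(x)|<1$ for all rising edge vectors
    $x$ of $Q$. By~\eqref{eqn:derivative} and~\eqref{eqn:lower}, $\phi'$ is not
    constant on any edge of $Q'$.

    By~\eqref{eqn:derivative}, the layers $2k$ and $2k+1$ are oriented like $Q$
    if $k$ is even, and in the opposite way if $k$ is odd. A rising layer edge
    in them that corresponds to the rising edge vector $x$ of $Q$, or to its
    negative, has
    \begin{equation}\label{eqn:layer}
        \text{gain } \ \phi(x)\in[\mu,1] \qquad\text{and}\qquad
        \text{slope } \ -4k+(-1)^k\delta\,\sigma(x) \ > \ -4k-1\,.
    \end{equation}
    The fiber edges from layer $2k$ to layer $2k+1$ have gain $\ell$ and slope
    $-4k-1$. By the choice of $\ell$, such a fiber edge is beaten by every
    rising layer edge at the same vertex. There is no other rising fiber edge in
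    layer $2k$, except for $k=0$. In that case there is also the fiber edge to
    layer $*$, and by~\eqref{eqn:lower} it is beaten by the one to layer $1$.

    Now follow an $s$-admissible path in $Q'$. It starts at the lowest vertex of
    layer $0$, where height is measured by $\phi'$. Suppose that it arrives at
    the lowest vertex of layer $2k$. It stays in this layer as long as there is
    a rising layer edge, so it reaches the highest vertex of the layer. From
    there it moves to layer $2k+1$. That layer has the same orientation, so the
    path is at its highest vertex. If $2k+1<N$, the only rising edge leads to
    layer $2k+2$. That layer has the opposite orientation, so the path is at its
    lowest vertex.

    Hence the path crosses each layer $2k$, for $0\le k\le 2r-2$, from bottom to
    top. There are $r$ even values of $k$. For these, \eqref{eqn:layer} shows
    that layer edges beat each other exactly as the corresponding edges of $Q$
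    do. So the path contains $r$ disjoint subpaths that project to
    $s$-admissible paths of $Q$.
\end{proof}

\subsection{Traps}

Our second construction places prescribed polytopes on the boundary of a single
polytope. It is a variant of the gluing of truncated cones in~\cite{BlackXue}.
We choose the cones so that monotone paths cannot escape from their bases.

\begin{prop}\label{prop:traps}
    Let $G_1,\dots,G_k\subset\R^d$ be simple $(d-1)$-polytopes in pairwise
    non-parallel hyperplanes, and let $c$ be non-constant on all their edges.
    Let $m_j$ be the number of facets of $G_j$. There is a $d$-polytope, defined
    by $d+1+\sum_j(m_j+1)$ inequalities, that has translates of $G_1,\dots,G_k$
    as pairwise disjoint facets and satisfies the following for every vertex $v$
    of one of these facets.
    \begin{enumerate}[\rm i)]
        \item Exactly $d$ of the inequalities are tight at $v$.
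        \item Unless $v$ maximizes $c$ over the facet, $c$ strictly decreases
            along the edge at $v$ that leaves the facet.
    \end{enumerate}
\end{prop}
\begin{proof}
    Translate $G_j$ so that the origin lies in its relative interior and is
    close to its $c$-maximal vertex. Then $c^tv<0$ for all other vertices $v$ of
    $G_j$. Write
    \[
        G_j \ = \ \{x : \nu_j^tx=0,\ a_{ji}^tx\le1 \text{ for } i=1,\dots,m_j\}
    \]
    with a unit vector $\nu_j$ and with $a_{ji}\perp\nu_j$. For $M>0$, the
    polyhedron
    \[
        K_j \ := \ \{x : \nu_j^tx\le0,\ (a_{ji}+M\nu_j)^tx\le1
        \text{ for } i=1,\dots,m_j\}
    \]
    has $G_j$ as a facet. At a vertex $v$ of $G_j$, exactly $d$ of its
    inequalities are tight, and the edge that leaves $G_j$ has direction
    $Mv-\nu_j$. For $l\neq j$ we have $\nu_j^t(\nu_l-\nu_j)<0$. So we can choose
    $M$ so large that
    \[
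        c^t(Mv-\nu_j)<0 \qquad\text{and}\qquad
        (a_{ji}+M\nu_j)^t(\nu_l-\nu_j)<0
    \]
    for all $j$, all non-maximal vertices $v$ of $G_j$, all $i$, and all $l\ne
    j$.

    Let $\Delta$ be a simplex that contains the unit ball in its interior, and
    consider
    \[
        R\Delta\ \cap\ \bigcap_{j=1}^k\,(R\nu_j+K_j)\,.
    \]
    If $R$ is large, then $R\nu_l+G_l$ strictly satisfies the inequalities of
    $R\Delta$ and those of $R\nu_j+K_j$ for all $j\neq l$. Hence the
    intersection agrees with $R\nu_l+K_l$ in a neighborhood of $R\nu_l+G_l$, and
    all claims follow.
\end{proof}

\section{One linear program for all convex normalizations: Proof of
Theorem~\ref{thm:main}}\label{sec:main}

Fix $d\ge3$ and $r\ge2$. For $s\in\{-1,+1\}$, let $Q_s\subset\R^{d-1}$ be the
polytope of Proposition~\ref{prop:product}. We write $\phi,\psi$ for the linear
functions of whichever $Q_s$ is under discussion. The next result turns the
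beating relation into alignment.

\begin{prop}\label{prop:embedding}
    Let $C\subseteq H_c$ be a nonempty open convex cone. There is a $d$-simplex
    $Y\subset C$ with the following property. For every vertex $y$ of $Y$ and
    every $\rho\in\{-1,+1\}$ there are a sign $s$ and a nonempty open set of
    linear maps $T:\R^{d-1}\to\R^d$ such that
    \begin{enumerate}[\rm (a)]
        \item $Tx\in C$ for every rising edge vector $x$ of $Q_s$;
        \item whenever $x$ beats $x'$ in $Q_s$, the pair $(Tx,Tx')$ is
            $y$-aligned if $\rho=-1$, and the pair $(Tx',Tx)$ is $y$-aligned if
            $\rho=+1$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Conditions (a) and (b) are open, so it suffices to find one map $T$ in each
    case.

    Suppose that $x$ beats $x'$ in $Q_s$. Among these two vectors, let $u$ be
    the one with the smaller gain and $u'$ the one with the larger gain. So
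    $u=x$ if $s=-1$ and $u=x'$ if $s=+1$. In both cases
    \[
        \tau(u,u') \ := \
        -s\,\frac{\psi(u)\phi(u')-\psi(u')\phi(u)}{\phi(u')-\phi(u)}
        \ = \ \frac{\phi(u)\phi(u')}{\phi(u')-\phi(u)}\,
        \bigl(\sigma(x)-\sigma(x')\bigr) \ > \ 0\,.
    \]
    Choose $t_0>0$ and $t_1>2t_0$ such that the finitely many numbers
    $\tau(u,u')$, for both signs $s$, lie in $(t_0,t_1)$. Choose affinely
    independent points $o_1,\dots,o_d$ in $C\cap\{z:c^tz=1\}$, with barycenter
    $o$, so close to each other that $2o_j-o\in C$ for all $j$. We set
    \[
        Y \ := \ \conv\{t_0o,\ t_1o_1,\dots,t_1o_d\}\,.
    \]
    The points $to$ with $t_0<t<t_1$ lie in the interior of $Y$. One of them is
    $p:=\frac{t_1}{2}o$.

    \emph{Case 1: $y=t_1o_j$.} Take $s=\rho$. The vector
    $q:=y-p=\frac{t_1}{2}(2o_j-o)$ lies in $C$. For $R>0$ define
    \[
        Tz \ := \ -s\,\psi(z)\,o+R\,\phi(z)\,q\,.
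    \]
    We have $Tz/R\to\phi(z)q$ as $R\to\infty$, so (a) holds for large $R$. For
    $\lambda:=1/(R\phi(u))$,
    \[
        y+\lambda(y-Tu) \ = \ p+\lambda\bigl(y+s\,\psi(u)\,o\bigr)\,,
    \]
    and this point lies in the interior of $Y$ for large $R$. For
    $\lambda':=\phi(u)/(\phi(u')-\phi(u))$,
    \[
        Tu+\lambda'(Tu-Tu') \ = \
        \frac{\phi(u')\,Tu-\phi(u)\,Tu'}{\phi(u')-\phi(u)} \ = \ \tau(u,u')\,o\,,
    \]
    and this point lies in the interior of $Y$ too. So $(Tu,Tu')$ is
    $y$-aligned. Since $s=\rho$, this is (b).

    \emph{Case 2: $y=t_0o$.} Take $s=-\rho$ and $Tz:=\delta\,\phi(z)\,o$, where
    $\delta>0$ is so small that $\delta\phi(x)<t_0$ for all rising edge vectors
    $x$. Then (a) holds. The points $Tu$, $Tu'$, $y$, $p$ are distinct and lie
    in this order on the ray spanned by $o$. So $(Tu',Tu)$ is $y$-aligned. Since
    $s=-\rho$, this is (b).
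\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $c_0:=(1,\dots,1)$ and consider the open convex cones
    \[
        C_i \ := \ \{x\in\R^d : |x_j|<x_i/d \text{ for all } j\neq i\}
        \qquad (i=1,\dots,d).
    \]
    They lie in $H_c$ for all $c$ close to $c_0$. Moreover, if $w_i$ is a
    coordinate of $w$ of largest absolute value, then $w^tx$ does not change
    sign on $C_i$.

    Apply Proposition~\ref{prop:embedding} to $C_i$ and $c_0$, and let $Y_i$ be
    the resulting simplex. There are $2d(d+1)$ triples $\iota=(i,y,\rho)$, where
    $y$ is a vertex of $Y_i$ and $\rho\in\{-1,+1\}$. For each of them the
    proposition gives a polytope $Q_\iota\in\{Q_{-1},Q_{+1}\}$ and an open set
    of linear maps. From these sets choose injective maps $T_\iota$ whose images
    are pairwise distinct hyperplanes. By (a), $c_0$ is not constant on any edge
    of $T_\iota Q_\iota$. So Proposition~\ref{prop:traps} applies to the
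    polytopes $T_\iota Q_\iota$. It gives a polytope $P_0$ defined by at most
    \[
        d+1+2d(d+1)\cdot2r(d-1) \ \le \ 4rd^3
    \]
    inequalities.

    The LP $(P,c)=(P_0,c_0)$ has the following properties. For every
    $\iota=(i,y,\rho)$, there is a facet $G_\iota$ whose graph is identified
    with the graph of $Q_\iota$. If $\hat x$ denotes the edge vector of
    $G_\iota$ that corresponds to the edge vector $x$ of $Q_\iota$, then
    \begin{enumerate}[(1)]
        \item $\hat x\in C_i\subseteq H_c$ whenever $x$ is rising;
        \item whenever $x$ beats $x'$, the pair $(\hat x,\hat x')$ is
            $y$-aligned if $\rho=-1$, and the pair $(\hat x',\hat x)$ is
            $y$-aligned if $\rho=+1$;
        \item at every vertex of $G_\iota$ other than its $c$-maximizer, $c$
            strictly decreases along the edge that leaves $G_\iota$.
    \end{enumerate}
    At each vertex of $G_\iota$ exactly $d$ inequalities are tight. So under
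    small perturbations of the inequalities these vertices and the edges between
    them persist. The vectors $\hat x$ and the directions of the leaving edges
    vary continuously. Hence (1)--(3) hold for all LPs near $(P_0,c_0)$. Let
    $(P,c)$ be such an LP with $P$ simple and $c$ generic, and let $S$ be the
    set of $c$-minimizers of the facets $G_\iota$. For the same reason, (1)--(3)
    hold for all LPs near $(P,c)$. We derive the lower bound from these three
    properties alone.

    Let $\eta$ be a convex normalization and let $w$ be a generic weight. Choose
    $i$ such that $w^tx$ does not change sign on $C_i$. By
    Lemma~\ref{lem:unimodal}, there is a sign $\rho$ such that $\rho g$ is
    unimodal on $C_i$. Let $y$ be a vertex of $Y_i$ at which $\rho g$ attains
    its maximum over $Y_i$, and put $\iota:=(i,y,\rho)$. For either value of
    $\rho$, property (2) and Lemma~\ref{lem:aligned} give
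    \begin{equation}\label{eqn:beats}
        g(\hat x) \ \ge \ g(\hat x') \qquad
        \text{whenever $x$ beats $x'$ in $Q_\iota$}.
    \end{equation}

    Start the rule at the $c$-minimizer of $G_\iota$. By (1) and (3), the
    improving edge vectors at a non-maximal vertex of $G_\iota$ are exactly the
    vectors $\hat x$ with $x$ rising. Since the maximizer in~\eqref{eqn:NW} is
    unique, \eqref{eqn:beats} shows that the rule never chooses a beaten edge.
    So it stays in $G_\iota$ until it reaches the $c$-maximizer of $G_\iota$,
    and on the way it traces an admissible path of $Q_\iota$. By
    Proposition~\ref{prop:product}, this takes at least
    $r^{\lfloor(d-1)/2\rfloor}$ steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
    Take the LPs near the one of Theorem~\ref{thm:main} with $r=2$, and keep
    those for which any $d$ facet normals are linearly independent. They form a
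    nonempty open set and satisfy ii).

    We use the monotone form of the Kalai--Kleitman bound~\cite{KK},
    \cite[Theorem~3.10]{Ziegler}: in a $d$-polytope with $m$ facets and a
    generic objective function, every vertex has a monotone path to $\vopt$ with
    at most $2m^{\log_2d+1}$ edges. So an arborescence of shortest monotone
    paths has depth $2^{O(\log^2d)}$. Our polytopes have no parallel edges, and
    the proof of Theorem~\ref{thm:universal} realizes this arborescence with an
    $\eps$-Euclidean normalization.
\end{proof}

\begin{remark}[Other rules]
    The proof uses only that the score or its negative is unimodal on one of the
    cones $C_i$. So the same LPs are exponential for every rule that maximizes,
    without ties, a convex or a concave function of the edge vector. If only the
    weight $w=c$ is of interest, then one cone and the sign $\rho=-1$ suffice,
    and the number of facets drops to $O(rd^2)$. If $(\eta,w)$ is chosen at
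    random, then some fixed vertex of $S$ has expected path length at least
    $r^{\lfloor(d-1)/2\rfloor}/|S|$.
\end{remark}

\begin{remark}[Ties]
    Some assumption on ties is necessary: for $\eta(x)=c^tx$ and $w=c$, all
    improving edges have the same score. If ties occur and the adversary breaks
    them, then the bound remains valid. Indeed, beating is a strict partial
    order, so by~\eqref{eqn:beats} some edge of maximal score is not beaten.
\end{remark}

Theorem~\ref{thm:main} concerns rules that choose $\eta$ and $w$ from the LP, as
NW-rules do. It does not cover rules that also adapt them to the starting
vertex.

\begin{quest}
    Can the set $S$ in Theorem~\ref{thm:main} be replaced by a single vertex?
    Can the number of facets be made linear in $d$?
\end{quest}

\section{Pivot rule polytopes of simplices}\label{sec:simplex}

Label the vertices $v_0,\dots,v_d$ of $\Delta$ so that $c^tv_0>\dots>c^tv_d$. An
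arborescence chooses an index $j<i$ for every $i\ge1$, so there are $d!$ of
them. A weight corresponds to the numbers $u_i:=w^t(v_i-v_0)$, where $u_0=0$ and
$u_1,\dots,u_d$ can be prescribed freely. With $t_{ij}:=1/\eta(v_j-v_i)$, the
rule~\eqref{eqn:NW} chooses at $v_i$ the index $j<i$ that minimizes
$t_{ij}(u_i-u_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
    Let $\eps>0$. By induction on $i$, we construct numbers
    $t_{ij}\in[1,1+\eps]$ for $j<i$ and a finite set $U_i$ of sequences
    $0=u_0<\dots<u_i$. We require that each of the $i!$ combinations of choices
    at $v_1,\dots,v_i$ is produced, without ties, by some sequence in $U_i$. We
    start with $U_0:=\{(0)\}$.

    Given $U_{i-1}$, let $\delta>0$ be small and put
    $t_{ij}:=1+\sum_{k=1}^j\delta^{\,i-k}$ for $0\le j<i$. For a sequence $u\in
    U_{i-1}$, consider the affine functions $L_j(\xi):=t_{ij}(\xi-u_j)$. For
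    $1\le j<i$ we have
    \[
        L_j(\xi)-L_{j-1}(\xi) \ = \ \delta^{\,i-j}(\xi-\xi_j)\,,
        \qquad\text{where}\quad
        \xi_j \ := \ u_j+\frac{t_{i,j-1}\,(u_j-u_{j-1})}{\delta^{\,i-j}}\,.
    \]
    Since $U_{i-1}$ is finite, we can choose $\delta$ so small that all
    $t_{ij}\le1+\eps$ and, for every $u\in U_{i-1}$,
    \[
        \xi_0:=\infty \ > \ \xi_1 \ > \ \cdots \ > \ \xi_{i-1} \ > \
        \xi_i:=u_{i-1}\,.
    \]
    If $\xi_{j+1}<u_i<\xi_j$, then
    $L_0(u_i)>\dots>L_j(u_i)<\dots<L_{i-1}(u_i)$, and the rule chooses $j$ at
    $v_i$. The value of $u_i$ does not affect the choices at
    $v_1,\dots,v_{i-1}$. So we obtain $U_i$ by extending every sequence in
    $U_{i-1}$ in $i$ ways, one for each $j$.

    It remains to find a norm with $\eta(v_j-v_i)=1/t_{ij}$. The vectors
    $\pm(v_j-v_i)$ are the images of the vectors $\pm(e_j-e_i)\in\R^{d+1}$ under
    a linear isomorphism defined on their span. The latter vectors lie on a
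    sphere. So each $\pm(v_j-v_i)$ is a vertex of the convex hull of all of
    them. If $\eps$ is small enough, the same holds for the vectors $\pm
    t_{ij}(v_j-v_i)$. Their convex hull is centrally symmetric and
    $d$-dimensional, so it is the unit ball of a norm $\eta$ with the required
    values.
\end{proof}

\end{document}
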